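% Claude. Autonomous unpublished manuscript
\magnification=1200
\def\head#1{\medbreak{\bf #1}\nobreak\medskip}
\def\qed{\hfill\vrule height6pt width4pt depth0pt\medskip}
\def\XX{{\cal X}}
\def\CC{{\cal C}}
\def\BB{{\cal B}}
\def\TT{{\bf T}}
\def\RR{{\bf R}}

\centerline{SMOOTHNESS OF SRB STATES FOR HYPERBOLIC FLOWS,}
\centerline{BY INTERPOLATION.}
\bigskip\bigskip
{\leftskip=2cm\rightskip=2cm\noindent\sl {\bf Abstract.} Let $\rho_a$ be the SRB measure on an Axiom A attractor for the flow $(f_a^t)$ of a $\CC^r$ vector field $\XX+aX$, $r\ge3$. We give a short proof of Ruelle's theorem: if $A$ is $\CC^{r-1}$, then $a\mapsto\rho_a(A)$ is $\CC^{r-2}$, and its derivative is the value at zero frequency of the meromorphically continued susceptibility. An integration by parts on the space of finite orbits shows that the $a$-derivatives of finite time averages grow at most polynomially. Suitable such averages converge exponentially fast, and the theorem follows by interpolation. Mixing is not assumed.\par}
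\bigskip

\head{1. Introduction.}

An Axiom A attractor $\Lambda$ of a flow $(f^t)$ carries a probability measure $\rho$, its SRB state, such that
$$ \lim_{T\to\infty}{1\over T}\int_0^TA(f^tx)\,dt=\rho(A)\eqno{(1)} $$
for all continuous $A$ and Lebesgue almost every $x$ in the basin of $\Lambda$. Linear response theory asks how $\rho$ moves when the vector field $\XX$ becomes $\XX_a=\XX+aX$. First order perturbation theory predicts that $d\rho_a(A)/da$, at $a=0$, is the integral over $t\ge0$ of
$$ \kappa(t)=\rho_0\big(X\cdot\nabla(A\circ f_0^t)\big) $$
where $X\cdot\nabla$ is the derivative along $X$. The function under $\rho_0$ grows exponentially with $t$, and the flow may fail to mix, so even the meaning of this prediction needs care. D. Ruelle [19] gave it a precise form and proved it. This is Theorem A below, and our purpose is to prove it more simply.

The idea is as follows. We shall write $\rho_a(A)$ as the limit of averages $S_n(a)$ which involve only times of order $n$, and show that
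$$ \|S_{n+1}-S_n\|_{\CC^0}\le C\vartheta^n\quad(\vartheta<1)\qquad,\qquad\|S_n\|_{\CC^{r-1}}\le Cn^K $$
Interpolation then gives convergence in $\CC^{r-2}$. The first estimate involves no derivative in $a$. The second involves no ergodic theory and, because any exponent $K$ will do, it is a matter of finite dimensional calculus. The same interpolation, applied to Taylor coefficients in the frequency variable, continues the susceptibility and identifies its value at $0$.

\head{2. Earlier work, and results used.}

Smoothness of $a\mapsto\rho_a(A)$ was first studied through structural stability; see [11], [5]. The response formula for diffeomorphisms is in [18]. The proof for flows in [19] uses a Markov partition, the smooth dependence of the coding on $a$, the thermodynamic formalism, the analysis in [18] of the unstable Jacobian and divergence, and the theory of resonances [16], [17]. D. Dolgopyat [6] treats partially hyperbolic systems under a mixing hypothesis.

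The closest alternative to [19] is due to O. Butterley and C. Liverani [4], for Anosov flows. As in [8], they differentiate a transfer operator. Each derivative loses regularity, so that one needs a scale of Banach spaces, built on invariant families of smooth leaves, and a perturbation theory for such scales. A microlocal treatment of $\CC^\infty$ Anosov flows is in [9].

Here no operator, invariant splitting or conjugacy is differentiated with respect to $a$. All of that is replaced by Lemma 6. There remains one Banach space, of low regularity and independent of $r$. Apart from (I) below, the only facts about hyperbolicity that we need are the definitions.

Several ingredients are borrowed. The vector field in Lemma 6 is the least squares shadowing direction of Q. Wang [20], and integrating by parts along such a field is the basic device of P. Malliavin [14]. (Response formulas that combine shadowing with a divergence are found in [15].) The norm in Section 7 is a version of the anisotropic H\"older norm of V. Baladi and M. Tsujii [2], with three cones as in [1]. Averaging in time to control the flow direction follows [13], and the uniformity in Proposition 10 is a simple case of the stability found in [12]. We prove what we need of these. What appears to be new is the polynomial bound and its use through interpolation.

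Three classical results will be quoted.
\medskip
(I) ([3], Theorem 5.1.) For an Axiom A attractor of a $\CC^2$ flow, (1) holds almost everywhere in the basin, $\rho$ being the equilibrium state for minus the rate of expansion of unstable volume.
\medskip
(II) (Fredholm theory.) Let $S(z)$ be a holomorphic family of bounded operators on a Banach space, with $z$ in a connected open subset of ${\bf C}$. Suppose that each $S(z)$ is bounded below on a closed subspace of finite codimension, and that some $S(z)$ is invertible. Then $S(z)^{-1}$ is meromorphic, with polar parts of finite rank. [The $S(z)$ are semi-Fredholm, their index is $0$ by [10], Theorem IV.5.17, and [7], Corollary XI.8.4 applies.]
\medskip
(III) (Landau-Kolmogorov inequality.) On a compact interval,
$$ \|g\|_{\CC^{k-1}}\le C\,\|g\|_{\CC^0}^{1/k}\,\|g\|_{\CC^k}^{1-1/k} $$

\head{3. Theorem A (Ruelle).}

{\sl On a compact manifold $M$, consider the flows $(f_a^t)$ of $\XX_a=\XX+aX$, where $\XX,X$ are $\CC^r$ and $r\ge3$. Suppose that, for $a$ near $0$, they have Axiom A attractors $\Lambda_a$ which vary continuously and are not single orbits. Let $\rho_a$ be the SRB measures, and $A\in\CC^{r-1}(M)$. Then:

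(a) $a\mapsto\rho_a(A)$ is $\CC^{r-2}$;

(b) the susceptibility
$$ \hat\kappa(\omega)=\int_0^\infty e^{i\omega t}\,\rho_0\big(X\cdot\nabla(A\circ f_0^t)\big)\,dt $$
converges for ${\rm Im}\,\omega>0$, and has a meromorphic continuation to a half plane ${\rm Im}\,\omega>-\delta$, with $\delta>0$;

(c) the continuation is regular at $0$, and $\hat\kappa(0)={d\over da}\rho_a(A)|_{a=0}$.}
\medskip
Any parameter value may be taken as origin, so it suffices to prove (a) on some interval around $0$. We take $r$ to be an integer (see the end of Section 12 for other values), and put $k=r-1\ge2$.

\head{4. Corollary.}

{\sl Let $X=X^s+X^c+X^u$ be the decomposition of $X$ on $\Lambda_0$ along the stable, flow and unstable directions, and define $\hat\kappa^{cu}$ like $\hat\kappa$, with $X^c+X^u$ in place of $X$. Then $\hat\kappa^{cu}$ continues holomorphically to a neighborhood of $0$, and}
$$ {d\over da}\rho_a(A)|_{a=0}=\int_0^\infty\rho_0\big(X^s\cdot\nabla(A\circ f_0^t)\big)\,dt+\hat\kappa^{cu}(0) $$

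This follows from Theorem A because $X^s\cdot\nabla(A\circ f_0^t)$ decays exponentially. It is the formula of Theorem B in [19], where the last term is written, after integration by parts, with the center-unstable divergence of $X^c+X^u$. We neither use nor reprove the H\"older continuity of that divergence.

\head{5. Hyperbolicity near the attractor.}

We may assume that $M$ is a torus $\TT=(\RR/2\pi{\bf Z})^d$: embed $M$ in a torus and let the normal directions contract (Appendix 1). Functions and flows are lifted to $\RR^d$ when convenient. Covectors $\xi,\eta$ are row vectors, and $\|\cdot\|_q$ is the $\CC^q$ norm on $\TT$.

For $x\in\Lambda_0$, let $P_x^s,P_x^c,P_x^u$ be the projections of the splitting $\RR^d=E_x^s\oplus\RR\XX(x)\oplus E_x^u$. Extend them to continuous matrix functions on $\TT$ with sum $1$. Let $0<\gamma<1/20$; the value of $\gamma$ will be fixed in Lemma 8. There are $N\ge1$, an open set $U\supset\Lambda_0$ in the basin of $\Lambda_0$, and a compact interval $I$ around $0$ such that, for $a\in I$ and $t\in[N,2N]$, we have $f_a^t\overline U\subset U$ and
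$$ \|JP_x^s\|\le\gamma\quad,\quad\|J^{-1}P^u_{f_a^tx}\|\le\gamma\quad,\quad|\xi P_x^c|\le C|\xi\XX_a(x)|+\gamma|\xi|\eqno{(2)} $$
for all $x\in U$ and all $\xi$, where $J=T_xf_a^t$.

Indeed, take a neighborhood $U_0$ of $\Lambda_0$ whose closure is uniformly attracted to $\Lambda_0$. Choose $N$ so large that $f_0^t\overline U_0\subset U_0$ for $t\ge N$, and that (2) holds with $\gamma/2$ when $a=0$, $x\in\Lambda_0$. Then take $U=f_0^sU_0$ with $s$ large, and $I$ small.

Choose a smooth function $\chi:\TT\to[0,1]$ supported in $U$, equal to $1$ on a neighborhood of $\Lambda_0$ and on all the above sets $f_a^t\overline U$. By iteration
$$ \chi\circ f_a^t=1\quad\hbox{on }U\qquad\hbox{for }a\in I,\ t\ge N\eqno{(3)} $$
Shrinking $I$, we also have $\chi=1$ near each $\Lambda_a$. Finally, fix a smooth probability density $m$ supported where $\chi=1$, and write $m(B)=\int Bm\,dx$. Constants $C$ may depend on all these choices and on $A$, but not on $a$.

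\head{6. Lemma.}

{\sl There is an integer $K$ such that, for $\tau\ge N$, $t\ge0$, $a\in I$ and $0\le q\le k$,}
$$ |\partial_a^q\,m(A\circ f_0^t\circ f_a^\tau)|\le C(t+\tau)^K\eqno{(4)} $$
$$ \big|m\big((X\cdot\nabla(A\circ f_0^t))\circ f_0^\tau\big)\big|\le C(t+\tau)^K\eqno{(5)} $$

Write $\tau=n_1t_1$ with $t_1\in[N,2N]$, and $t=n_2N+t_2$ with $0\le t_2<N$, where $n_1,n_2$ are integers. Put $n=n_1+n_2\le t+\tau$. Let $g_j=f_a^{t_1}$ for $1\le j\le n_1$, and $g_j=f_0^N$ for $n_1<j\le n$. For ${\bf x}=(x_0,\ldots,x_n)\in\TT^{n+1}$ define
$$ F(a,{\bf x})=(x_j-g_jx_{j-1})_{1\le j\le n}\in\TT^n $$
For fixed $a$, the set $F=0$ consists of orbits, and is parametrized by $x_0$. For a function $G(a,{\bf x})$ put $\langle G\rangle=\int G|_{F=0}\,dx_0$. The quantity to be differentiated in (4) is $\langle G_0\rangle$, where $G_0=m(x_0)A(f_0^{t_2}x_n)$ has bounded derivatives up to order $k$.
\medskip
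{\it Integration by parts.} The derivative $L=D_{\bf x}F$ is given by
$$ (Lv)_j=v_j-J_jv_{j-1}\qquad,\qquad J_j=T_{x_{j-1}}g_j $$
It is onto at every point. Therefore
$$ V=-L^*(LL^*)^{-1}\partial_aF $$
is a $\CC^k$ vector field on $\TT^{n+1}$, jointly in $(a,{\bf x})$, and $W=\partial_a+V$ annihilates $F$. The change of variables $(a,{\bf x})\mapsto(a,x_0,F)$ is a $\CC^r$ diffeomorphism with Jacobian $1$, so it preserves divergences. In the new variables $W$ has components $(1,V_0,0)$, and ${\rm div}(GW)=\partial_aG+{\rm div}_{x_0}(GV_0)$. Integrating over $x_0$ at $F=0$, and returning to the old variables, we get for $G\in\CC^1$
$$ {d\over da}\langle G\rangle=\langle{\cal D}G\rangle\qquad,\qquad{\cal D}G=\partial_aG+{\rm div}_{\bf x}(GV) $$
Hence $\partial_a^q\langle G_0\rangle=\langle{\cal D}^qG_0\rangle$ for $q\le k$. Only orbits with $x_0\in{\rm supp}\,m$ contribute, and for these all $x_j$ are in $U$.
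\medskip
{\it The bound $\|(LL^*)^{-1}\|\le Cn^3$ on these orbits.} Given $\xi=(\xi_1,\ldots,\xi_n)$, put $\xi_0=\xi_{n+1}=0$. The components of $\xi L$ are $e_j=\xi_j-\xi_{j+1}J_{j+1}$ for $0\le j<n$, and $e_n=\xi_n$. Let $\mu=\max|\xi_j|$ and $e=\max|e_j|$. Since
$$ \xi_j=e_j+\xi_{j+1}J_{j+1}=(\xi_{j-1}-e_{j-1})J_j^{-1} $$
we see from (2) that $|\xi_jP^s_{x_j}|$ and $|\xi_jP^u_{x_j}|$ are at most $\gamma\mu+Ce$.

For $j\le n_1$ we have $J_j\XX_a(x_{j-1})=\XX_a(x_j)$. Thus $\xi_j\XX_a(x_j)$ changes by at most $Ce$ at each step, starting from $\xi_0=0$. For $j>n_1$ the same holds for $\xi_j\XX_0(x_j)$, starting from $\xi_{n+1}=0$. In both cases (2) gives $|\xi_jP^c_{x_j}|\le\gamma\mu+Cne$.

Adding the three estimates, $\mu\le3\gamma\mu+Cne$, so $\mu\le Cne$. In Euclidean norms this gives $|\xi|\le Cn^{3/2}|\xi L|$, which is the bound announced.
\medskip
{\it Conclusion.} The partial derivatives of $L$ and $\partial_aF$ up to order $k$ have bounded entries, hence norms $O(n)$. By the rule $\partial(S^{-1})=-S^{-1}(\partial S)S^{-1}$, the partial derivatives of $V$ up to order $k$ are bounded, on our orbits, by a fixed power of $n$ times a constant. Now ${\cal D}^qG_0$ is a sum of $O(n^q)$ terms, each a product of one derivative of $G_0$ and at most $q$ derivatives of components of $V$, all of order between $0$ and $q$. This proves (4).

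For (5), take instead $g_j=f_0^{t_1}$ for $j<n_1$ and $g_{n_1}=({\rm id}+aX)\circ f_0^{t_1}$. The quantity to be estimated is then ${d\over da}\langle G_0\rangle$ at $a=0$, where the orbits and $L$ are the same as before.\qed

\head{7. A norm on observables.}

We now turn to convergence. Choose finitely many smooth functions $\varphi$, supported in $1/2\le|\xi|\le2$, such that $\sum_\varphi\sum_{\lambda=1,2,4,\ldots}\varphi(\xi/\lambda)=1$ for $|\xi|\ge1$. We take their supports so small that each ratio $|\xi P_x^*|/|\xi|$, where $x\in\TT$ and $*=s,c,u$, varies by less than $1/12$ on each support. This choice does not involve $\gamma$.

A {\it cell} is a pair $j=(\varphi,\lambda)$. We write $\lambda_j=\lambda$, call $\Omega_j$ the support of $\varphi(\cdot/\lambda)$, and call $\psi_j$ its inverse Fourier transform on $\RR^d$. By scaling,
$$ \int|y|^q|\psi_j(y)|\,dy\le C\lambda_j^{-q}\quad(q=0,1,2)\qquad,\qquad\int|\nabla\psi_j|\le C\lambda_j\eqno{(6)} $$
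For a complex function $B\in\CC^1(\TT)$ put $B_j=\psi_j*B$. We add a cell $j=0$, with $\lambda_0=1$, $\Omega_0=\{0\}$, and $B_0$ the mean of $B$. Then $\|B_j\|_0\le C\lambda_j^{-1}\|B\|_1$, and $B=\sum B_j$ uniformly.

Say that $j\ne0$ has {\it type} $*$ at $x$ if $|\xi P_x^*|\ge|\xi|/4$ throughout $\Omega_j$. Since $P^s+P^c+P^u=1$, every $j\ne0$ has at least one type at every point. Put $\alpha=1/7$ and
$$ \|B\|=\sup_{j,x}{|B_j(x)|\over w_j(x)}\qquad,\qquad w_j(x)=\cases{\lambda_j^\alpha&if $j$ has type $u$ at $x$\cr\lambda_j^{-\alpha}&otherwise\cr} $$
Thus $\|B\|\le C\|B\|_1$. For $l\ne0$ the frequencies of $B_l$ have length between $\lambda_l/2$ and $2\lambda_l$, so Bernstein's inequalities give
$$ \|B_l\|_0\le\lambda_l^\alpha\|B\|\quad,\quad\|B_l\|_1\le C\lambda_l^{\alpha+1}\|B\|\quad,\quad\|\nabla\Delta^{-1}B_l\|_0\le C\lambda_l^{\alpha-1}\|B\|\eqno{(7)} $$
Writing $B_l={\rm div}\,\nabla\Delta^{-1}B_l$ and summing over $l$, we obtain
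$$ \Big|\int B\phi\,dx\Big|\le C\|B\|\,\|\phi\|_1\eqno{(8)} $$
Let $\BB$ be the completion of $\CC^1$ for $\|\cdot\|$. The Fourier coefficients are continuous on $\BB$ by (8). They separate points, since the formula for the norm persists in the completion.

Call a complex measure $\ell$ on $\TT$ {\it negligible} at scale $\lambda\ge1$ if
$$ |\ell(B)|\le C\lambda^{-1}\|B\|_0+C\lambda^{-2}\|B\|_1\qquad,\qquad|\ell({\rm div}\,Y)|\le C\lambda\|Y\|_0\eqno{(9)} $$
for all smooth functions $B$ and vector fields $Y$. Apply the first bound to the $B_l$ with $\lambda_l\le\lambda^{3/2}$, and the second to the others. By (7), both sums are $O(\lambda^{(3\alpha-1)/2})\|B\|$. So, for $B\in\CC^1$,
$$ |\ell(B)|\le C\lambda^{-2\alpha}\|B\|\eqno{(10)} $$

\head{8. Lemma.}

{\sl For a $\CC^1$ function $h:\RR\to{\bf C}$ supported in $[N,2N]$, let
$$ Q_a^hB=\chi\int h(t)\,B\circ f_a^t\,dt $$
If $\gamma$ is small enough, then for all $a\in I$, $B\in\CC^1$, $x\in\TT$ and all cells $j$,}
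$$ |(Q_a^hB)_j(x)|\le\Big({1\over8}\int|h|+C\lambda_j^{-\alpha}\int|h'|\Big)\,w_j(x)\,\|B\| $$

Normalize $\int|h'|=1$, so that $\int|h|\le N$. The case $j=0$ follows from (8) by a change of variables. Let $j\ne0$ and $\lambda=\lambda_j$. Since $w_j(x)\ge\lambda^{-\alpha}$, any term satisfying (10) can be discarded.

For $f=f_a^t$, $t\in[N,2N]$, and $J=T_xf$, we compare
$$ (\chi\cdot B\circ f)_j(x)=\int\psi_j(y)\,\chi(x-y)\,B(f(x-y))\,dy $$
with its linearization
$$ \chi(x)\int\psi_j(y)\,B(fx-Jy)\,dy\eqno{(11)} $$
Each expression is the integral of $B$ over $\RR^d$ against a function whose gradient has $L^1$ norm at most $C\lambda$. So each satisfies the second bound in (9). Their difference satisfies the first, by (6) and
$$ |\chi(x-y)-\chi(x)|\le C|y|\qquad,\qquad|f(x-y)-fx+Jy|\le C|y|^2 $$
The difference is therefore negligible. This settles the case $x\notin U$, where (11) vanishes. Assume now $x\in U$.
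\medskip
{\it Cells of type $u$ or $s$ at $x$.} Insert $B=\sum B_l$ in (11). A cell $l$ contributes only if $\xi=\eta J$ for some $\xi\in\Omega_j$, $\eta\in\Omega_l$, and we keep only those $l$. In particular $\lambda_l\le C\lambda$.

Choose $\epsilon>0$, independent of $x,a,t$, such that $\|P^u_{fx-Jy}-P^u_{fx}\|\le1/20$ for $|y|\le\epsilon$. By (6) and (7) the region $|y|>\epsilon$ contributes $O(\lambda^{\alpha-1})\|B\|$, which we discard. The rest of (11) is at most
$$ \Big(\int|\psi_j|\Big)\,\Sigma\,\|B\|\qquad\hbox{where}\qquad\Sigma=\sup_{|y|\le\epsilon}\sum_lw_l(fx-Jy) $$
We draw two consequences from (2).

If $l$ has type $u$ at such a point $fx-Jy$, then $|\eta|/5\le|\eta P^u_{fx}|=|\xi J^{-1}P^u_{fx}|\le\gamma|\xi|$. Hence $\lambda_l\le20\gamma\lambda$.

If $j$ has type $s$ at $x$, then $|\xi|/4\le|\xi P_x^s|=|\eta JP_x^s|\le\gamma|\eta|$. Hence $\lambda_l\ge\lambda/(16\gamma)$, which excludes the previous situation.

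Summing geometric series, we find
$$ \eqalign{\Sigma&\le\sum_{\lambda_l\le20\gamma\lambda}\lambda_l^\alpha+\sum_l\lambda_l^{-\alpha}\le C_0(\gamma^\alpha\lambda^\alpha+1)\qquad\hbox{if $j$ has type $u$}\cr
\Sigma&\le\sum_{\lambda_l\ge\lambda/(16\gamma)}\lambda_l^{-\alpha}\le C_0\gamma^\alpha\lambda^{-\alpha}\qquad\hbox{if $j$ has type $s$}\cr} $$
In both cases $\Sigma\le C_0(\gamma^\alpha+\lambda^{-\alpha})w_j(x)$. The numbers $C_0$ and $\sup_j\int|\psi_j|$ depend only on the functions $\varphi$. We fix $\gamma$ so that $C_0\gamma^\alpha\sup_j\int|\psi_j|\le1/8$. Integration against $h(t)\,dt$ then gives the Lemma for these cells.
\medskip
{\it Cells of type $c$ at $x$.} Put $v=\XX_a(x)$ and $Z=Q_a^hB$. By (2), $|\xi v|\ge|\xi|/C$ on $\Omega_j$. Dividing $\varphi(\xi)$ by $i\xi v$, we can write $\psi_j=\lambda^{-1}v\cdot\nabla\tilde\psi$, where $\tilde\psi$ also satisfies (6), uniformly in $x,a$. Thus
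$$ Z_j(x)=\lambda^{-1}\int\tilde\psi(y)\,(v\cdot\nabla Z)(x-y)\,dy $$
Since $\XX_a\cdot\nabla(B\circ f_a^t)=\partial_t(B\circ f_a^t)$, an integration by parts in $t$ gives $\|\XX_a\cdot\nabla Z\|_0\le C\|B\|_0$. As $|v-\XX_a(x-y)|\le C|y|$, we get
$$ |(v\cdot\nabla Z)(x-y)|\le C\|B\|_0+C|y|\,\|B\|_1 $$
So $B\mapsto Z_j(x)$ satisfies the first bound in (9). We have already seen that it satisfies the second. It is therefore negligible.\qed

\head{9. Averaging over time.}

By Lemma 8, $Q_a^h$ extends to $\BB$ with norm at most $C\int|h'|$. If $\int|h|\le2$, the factor in parentheses in Lemma 8 is at most $1/2$ for all but finitely many cells. Hence
$$ \|Q_a^hB\|\le{1\over2}\|B\|+|Q_a^hB|_h\eqno{(12)} $$
where $|\cdot|_h$ is a constant times the sum of the moduli of finitely many Fourier coefficients, and does not depend on $a$. In particular, for $|\zeta|>1/2$, the operator $\zeta-Q_a^h$ is bounded below on a closed subspace of finite codimension, as required in (II).

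Fix a smooth log-concave probability density $\theta$ supported in $[N,2N]$, and put $Q_a=Q_a^\theta$. Let $\theta_n$ be the $n$-th convolution power of $\theta$; it is supported in $[nN,2nN]$. By (3),
$$ Q_a^nB=\chi\int\theta_n(\tau)\,B\circ f_a^\tau\,d\tau\quad,\quad Q_a(\chi B)=Q_aB\quad,\quad Q_a\chi=\chi\eqno{(13)} $$
These averages spread over longer and longer time intervals, which is why mixing is not needed. Precisely, let $c$ be bounded and continuous on $[0,\infty)$ with $T^{-1}\int_0^Tc\to\bar c$, and put $c_n=\int\theta_nc$. We check in Appendix 2 that
$$ c_{n+1}-c_n\to0\qquad,\qquad(c_1+\cdots+c_n)/n\to\bar c\eqno{(14)} $$

\head{10. Proposition.}

{\sl After shrinking $I$, the $\rho_a$ extend from $\CC^1$ to uniformly bounded functionals on $\BB$, and there is $\vartheta<1$ such that}
$$ \|Q_a^nB-\rho_a(B)\chi\|\le C\vartheta^n\|B\|\qquad\hbox{\sl for }a\in I,\ B\in\BB $$

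First let $a=0$. By (II) applied to $\zeta-Q_0$, the spectrum of $Q_0$ in $|\zeta|\ge1$ is a finite set whose spectral projection $\Pi$ has finite rank, and $\|Q_0^n(1-\Pi)\|\to0$. Let $B\in\CC^1$. By (I) and (14), the Fourier coefficients of $Q_0^n(Q_0-1)B$ tend to $0$. Hence $Q_0^n(Q_0-1)\Pi B\to0$ in the finite dimensional range of $\Pi$. All eigenvalues there have modulus at least $1$, so $(Q_0-1)\Pi B=0$. Thus $Q_0^n\to\Pi$ in norm. By (I) and the second part of (14), $\Pi B=\rho_0(B)\chi$.

Now let $a$ vary. By (13), $Q_a\Pi=\Pi$. Put $\epsilon_n=\limsup_{a\to0}\|Q_a^n-\Pi\|$. For fixed $n$, each Fourier coefficient of $Q_a^nB$ has the form $\int B\phi_a\,dx$, where $a\mapsto\phi_a\in\CC^1$ is continuous. Applying (12) to $(Q_a^n-\Pi)B$, and using (8), we find
$$ \epsilon_{n+1}\le{1\over2}\epsilon_n+C\|Q_0^{n+1}-\Pi\| $$
So $\epsilon_n\to0$. We can therefore fix $n$, and shrink $I$, so that $E=Q_a^n-\Pi$ has norm at most $1/2$ for $a\in I$. Since $E\Pi=0$,
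$$ Q_a^{nl}=\Pi(1+E+\cdots+E^{l-1})+E^l $$
It follows that the powers of $Q_a$ converge exponentially, uniformly in $a$, to $\Pi(1-E)^{-1}$. This operator has the form $B\mapsto\mu_a(B)\chi$.

To identify $\mu_a$, let $B\in\CC^1$, and integrate $Q_a^nB$ against a smooth probability density supported in the basin of $\Lambda_a$, where $\chi=1$. The resulting numbers tend to $\mu_a(B)$. Their Ces\`aro means tend to $\rho_a(B)$, by (I) and (14).\qed

\head{11. Proposition.}

{\sl Fix $\sigma>1$ such that $\|A\circ f_0^t\|_k\le Ce^{(\sigma-1)t}$ for $t\ge0$. For ${\rm Re}\,z>\sigma-1$ put
$$ A_z=\int_0^\infty e^{-zt}A\circ f_0^t\,dt\in\CC^k\qquad,\qquad R(z)=z\chi A_z $$
Then $R$ continues meromorphically, with values in $\BB$, to ${\rm Re}\,z>-\delta_0$, where $e^{2N\delta_0}=2$. It is regular at $0$, and $R(0)=\rho_0(A)\chi$.}
\medskip
Let $Q(z)=Q_0^h$ with $h(t)=e^{-zt}\theta(t)$. Since $\|Q_0^h\|\le C\int|h'|$, this is an entire family of operators on $\BB$, which tends to $0$ as $z\to+\infty$. For ${\rm Re}\,z>-\delta_0$ we have $\int|h|\le2$, so $(1-Q(z))^{-1}$ is meromorphic there by (12) and (II). With $\Theta(t)=\int_t^\infty\theta$, (3) gives
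$$ (1-Q(z))R(z)=z\chi\int_0^{2N}e^{-zt}\,\Theta(t)\,A\circ f_0^t\,dt $$
The right-hand side is entire with values in $\CC^1$, and this yields the continuation.

For ${\rm Re}\,z>0$ the integral defining $A_z$ still converges uniformly, so $R(z)$ and $z\chi A_z$ have the same Fourier coefficients, by analytic continuation. By (I), $z\chi A_z\to\rho_0(A)\chi$ boundedly and almost everywhere as $z\downarrow0$. Since Fourier coefficients separate the points of $\BB$, the polar part of $R$ at $0$ vanishes and $R(0)=\rho_0(A)\chi$.\qed

\head{12. Proof of Theorem A.}

{\it Smoothness.} For $B\in\CC^k$ put
$$ [B]=\sup_{n\ge1}\,n^{-K}\,\|a\mapsto m(Q_a^nB)\|_{\CC^k(I)} $$
By (13) and (4),
$$ [\chi B]=[B]\qquad,\qquad[A\circ f_0^t]\le C(1+t)^K\eqno{(15)} $$
Proposition 10 gives
$$ \rho_a(B)=m(Q_aB)+\sum_{n\ge1}m(Q_a^{n+1}B-Q_a^nB) $$
The $n$-th term is $O(\vartheta^n)\|B\|$ in $\CC^0(I)$ and $O(n^K)[B]$ in $\CC^k(I)$. If $[B]<\infty$, the series therefore converges in $\CC^{k-1}(I)$ by (III), and
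$$ \|a\mapsto\rho_a(B)\|_{\CC^{k-1}(I)}\le C\,\|B\|^{1/k}\,[B]^{1-1/k}\eqno{(16)} $$
Taking $B=A$ proves (a).
\medskip
{\it Convergence of the susceptibility.} The function $B=X\cdot\nabla(A\circ f_0^t)$ satisfies $\|B\|\le C\|B\|_1\le Ce^{\sigma t}$. By Proposition 10 and (5), for every $n\ge1$,
$$ |\kappa(t)|\le|m(Q_0^nB)|+C\vartheta^ne^{\sigma t}\le C(n+t)^K+C\vartheta^ne^{\sigma t} $$
Taking $n$ close to a large fixed multiple of $1+t$, we get $|\kappa(t)|\le C(1+t)^K$. So $\hat\kappa$ is defined and holomorphic for ${\rm Im}\,\omega>0$.
\medskip
{\it Continuation.} Consider
$$ H(a,z)=\rho_a(A)-\rho_a(R(z)) $$
Define $\delta>0$ by $\sigma+\delta=(\sigma+\delta_0/2)^{1/k}\sigma^{1-1/k}$. We claim that $z\mapsto H(\cdot,z)$ is meromorphic {\it with values in $\CC^1(I)$} in the strip $|{\rm Re}\,z-\sigma|<\sigma+\delta$, and regular at $0$.

Let ${\rm Re}\,z_0=\sigma$. By Proposition 11 there is a polynomial $p$, with $p(0)\ne0$, such that $pR$ is holomorphic near the closed disc $|z-z_0|\le\sigma+\delta_0/2$. Let $R_l\in\CC^k$ be the Taylor coefficients of $pR$ at $z_0$. Constants may now depend on $z_0$. Cauchy's estimate gives
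$$ \|R_l\|\le C(\sigma+\delta_0/2)^{-l} $$
The $l$-th Taylor coefficient of $A_z$ is $\int_0^\infty{(-t)^l\over l!}e^{-z_0t}A\circ f_0^t\,dt$. By (15), its seminorm $[\,\cdot\,]$ is at most
$$ C\int_0^\infty{t^l\over l!}\,e^{-\sigma t}(1+t)^K\,dt\le C(1+l)^K\sigma^{-l} $$
Multiplication by $zp(z)\chi$ preserves a bound of this form, so $[R_l]\le C(1+l)^K\sigma^{-l}$. Now (16) yields
$$ \|a\mapsto\rho_a(R_l)\|_{\CC^1(I)}\le C(1+l)^K(\sigma+\delta)^{-l} $$
Hence $p(z)\rho_a(R(z))=\sum_l\rho_a(R_l)(z-z_0)^l$ converges in $\CC^1(I)$ for $|z-z_0|<\sigma+\delta$. These discs cover the strip, and the claim is proved.
\medskip
{\it The formula.} For ${\rm Re}\,z>\sigma-1$ we have $\XX\cdot\nabla A_z=zA_z-A$. The invariance of $\rho_a$ gives $\rho_a(\XX_a\cdot\nabla A_z)=0$, that is,
$$ H(a,z)=a\,\rho_a(X\cdot\nabla A_z) $$
The last factor is continuous in $a$, being a uniform limit of continuous functions by Proposition 10. Therefore
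$$ \partial_aH(0,z)=\rho_0(X\cdot\nabla A_z)=\int_0^\infty e^{-zt}\kappa(t)\,dt=\hat\kappa(iz) $$
By the claim, $\omega\mapsto\partial_aH(0,-i\omega)$ continues $\hat\kappa$ meromorphically down to ${\rm Im}\,\omega>-\delta$, and is regular at $0$. This proves (b). Finally $R(0)=\rho_0(A)\chi$ gives $H(a,0)=\rho_a(A)-\rho_0(A)$, so that
$$ \hat\kappa(0)=\partial_aH(0,0)={d\over da}\rho_a(A)|_{a=0} $$
which is (c).\qed

[The H\"older form of (III), $\|g\|_{\CC^s}\le C\|g\|_{\CC^0}^{1-s/k}\|g\|_{\CC^k}^{s/k}$, shows in the same way that $a\mapsto\rho_a(A)$ is $\CC^s$ for every real $s<k$. If $r$ is not an integer, this remark applied to the integer part of $r$ gives (a).]

\bigbreak\noindent APPENDIX

\head{1. Reduction to a torus.}

Embed $M$ smoothly in $\TT$, and let $\pi$ be the nearest point projection from a tubular neighborhood onto $M$. Extend $\XX$, $X$, $A$ by
$$ \XX(\pi x)-(x-\pi x)\qquad,\qquad X(\pi x)\qquad,\qquad A(\pi x) $$
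and cut these off away from $M$. The smoothness classes are unchanged. The gradient of ${1\over2}{\rm dist}(x,M)^2$ is the normal vector $x-\pi x$, so near $M$ the distance to $M$ decreases exactly like $e^{-t}$ along the extended flows. A thin tube over a trapping neighborhood of $\Lambda_a$ in $M$ is then trapping, and $\Lambda_a$ is still an attractor.

It is also still hyperbolic. Split $\RR^d$ into $E^c\oplus E^u$ and its orthogonal complement. Over $\Lambda_a$, the derivative of the time one map has the block form $\left({P\atop0}\,{Q\atop S}\right)$. Let powers denote products along the orbit. Then $P^{-n}$ is bounded. Also $S^n$ decays exponentially, because $S$ is itself triangular, with diagonal blocks the actions on $E^s$ and on the normal bundle. The graph of $-\sum_{n\ge0}P^{-n-1}QS^n$ is a continuous complement to $E^c\oplus E^u$, invariant and exponentially contracted under the time one map. It consists exactly of the vectors whose forward images tend to $0$, so it is invariant under the flow. This is the new stable bundle.

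The flow on $\Lambda_a$ and the bundle $E^u$ have not changed. By (I), neither has $\rho_a$. Since $X$ is tangent to $M$, neither has $\kappa$.

\head{2. Proof of (14).}

Convolution preserves log-concavity, so $\theta_n$ is unimodal. By dominated convergence,
$$ \int|\theta_n'|=2\max\theta_n\le{1\over\pi}\int|\hat\theta|^n\to0 $$
Thus $\int|\theta_n*\nu-\theta_n|\le2N\int|\theta_n'|\to0$ for any probability density $\nu$ on $[0,2N]$. The choice $\nu=\theta$ gives $c_{n+1}-c_n\to0$.

Let $Y$ be the indicator function of $[0,\infty)$, $\Theta=Y-\theta*Y$, and $\bar t=\int\Theta=\int t\,\theta(t)\,dt$. With $\theta_0$ the Dirac mass at $0$, we have $\sum_{0\le j<n}\theta_j*\Theta=Y-\theta_n*Y$. Hence
$$ \sum_{0\le j<n}\int(\theta_j*\Theta)\,c=\int ds\,\theta_n(s)\int_0^sc=n\bar t\,(\bar c+o(1)) $$
because $\theta_n$ has mean $n\bar t$ and is supported in $s\ge nN$. The choice $\nu=\Theta/\bar t$ shows that the left-hand side is $\bar t\,(c_1+\cdots+c_n)+o(n)$. This proves (14).

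\bigbreak\noindent REFERENCES.
\medskip

[1] A. Adam and V. Baladi. ``Horocycle averages on closed manifolds and transfer operators.'' arXiv:1809.04062.

[2] V. Baladi and M. Tsujii. ``Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms.'' Ann. Inst. Fourier {\bf 57},127-154(2007).

[3] R. Bowen and D. Ruelle. ``The ergodic theory of Axiom A flows.'' Invent. Math. {\bf 29},181-202(1975).

[4] O. Butterley and C. Liverani. ``Smooth Anosov flows: correlation spectra and stability.'' J. Mod. Dyn. {\bf 1},301-322(2007). Corrected in ``Robustly invariant sets in fibre contracting bundle flows.'' arXiv:1210.3791.

[5] G. Contreras. ``Regularity of topological and metric entropy of hyperbolic flows.'' Math. Z. {\bf 210},97-111(1992).

[6] D. Dolgopyat. ``On differentiability of SRB states for partially hyperbolic systems.'' Invent. Math. {\bf 155},389-449(2004).

[7] I. Gohberg, S. Goldberg and M.A. Kaashoek. {\it Classes of linear operators, I.} Birkh\"auser, Basel, 1990.

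[8] S. Gou\"ezel and C. Liverani. ``Banach spaces adapted to Anosov systems.'' Ergod. Th. and Dynam. Syst. {\bf 26},189-217(2006).

[9] Y. Guedes Bonthonneau. ``Flow-independent anisotropic space, and perturbation of resonances.'' arXiv:1806.08125.

[10] T. Kato. {\it Perturbation theory for linear operators.} Springer, Berlin, 1966.

[11] A. Katok, G. Knieper, M. Pollicott and H. Weiss. ``Differentiability and analyticity of topological entropy for Anosov and geodesic flows.'' Invent. Math. {\bf 98},581-597(1989).

[12] G. Keller and C. Liverani. ``Stability of the spectrum for transfer operators.'' Ann. Scuola Norm. Sup. Pisa {\bf 28},141-152(1999).

[13] C. Liverani. ``On contact Anosov flows.'' Ann. of Math. {\bf 159},1275-1312(2004).

[14] P. Malliavin. ``Stochastic calculus of variation and hypoelliptic operators.'' In {\it Proc. Intern. Symp. SDE, Kyoto 1976,} 195-263. Wiley, New York, 1978.

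[15] A. Ni and Y. Tong. ``Equivariant divergence formula for chaotic flows.'' arXiv:2312.12171.

[16] M. Pollicott. ``On the rate of mixing of Axiom A flows.'' Invent. Math. {\bf 81},413-426(1985).

[17] D. Ruelle. ``Resonances for Axiom A flows.'' J. Differential Geometry {\bf 25},99-116(1987).

[18] D. Ruelle. ``Differentiation of SRB states'' and ``Correction and complements.'' Commun. Math. Phys. {\bf 187},227-241(1997); {\bf 234},185-190(2003).

[19] D. Ruelle. ``Differentiation of SRB states for hyperbolic flows.'' Ergod. Th. and Dynam. Syst. {\bf 28},613-631(2008). arXiv:math/0408097.

[20] Q. Wang. ``Convergence of the least squares shadowing method for computing derivative of ergodic averages.'' arXiv:1304.3635.

\end
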